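# Optimal Uniform Recovery Rates for Quantized Corrupted Sensing

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the recovery of a structured signal and a corruption from dithered quantized measurements, when one draw of the sensing ensemble must serve all signals and corruptions. Chen, Liu, Ding and Ng proved that Lasso achieves uniform error $\tilde O(m^{-1/2})$. For sparse signals and sparse corruptions, we determine the best possible uniform error up to absolute constants, including all logarithmic factors and the transition between low and high noise. A convex program attains this rate, and its guarantee extends to general structured signals. The matching lower bound applies to every decoder. Without noise, the signal is recovered at rate $\tilde O(m^{-1})$, while the corruption cannot be recovered faster than $m^{-1/2}$. We also obtain the faster signal rate under arbitrary structured or generative priors, and we close the gap between constrained and unconstrained Lasso that those authors left open.

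## 1 Introduction

Quantized corrupted sensing asks for a signal $x^\star\in\mathbb R^n$ and a corruption $v^\star\in\mathbb R^m$, given

$$\dot y=\mathcal Q_\delta(\Phi x^\star+\sqrt m\,v^\star+\epsilon+\tau).\tag{1.1}$$

Here $\Phi$ is a known sensing matrix, $\epsilon$ is unknown noise of level $E$, $\tau$ is a known uniform dither, and $\mathcal Q_\delta$ is the uniform quantizer of resolution $\delta$.

Sun, Cui and Liu [2] analyzed Lasso for a fixed pair $(x^\star,v^\star)$. Chen, Liu, Ding and Ng [1] made the guarantee *uniform*, so that the pair may be chosen after $(\Phi,\epsilon,\tau)$ is drawn. For $s$-sparse signals and $k$-sparse corruptions in the unit balls, their main theorem bounds the joint error of constrained Lasso by a multiple of

$$E\sqrt{\frac{s\log\frac{en}s+k\log\frac{em}k}m}+\delta\sqrt{\frac{s\log\frac{nm^{3/2}}{s^{5/2}\delta}+k\log\frac{m^{5/2}}{k^{5/2}\delta}}m}.\tag{1.2}$$

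They observed that this is nearly optimal when $E\gtrsim\delta$. We answer the remaining question:

> *What is the smallest uniform error in (1.1), as a function of all the parameters, and can a convex program attain it?*

### 1.1 Main Results

For $\delta\le1$, put $\kappa=\min\{E,\delta\}$ and

$$H_s=s\log\frac{en}{s\max\{\kappa,\delta s/m\}},$$

$$\mathsf R_x=E\sqrt{\frac{s\log(en/s)}m}+\sqrt{\frac{\kappa\delta H_s}m}+\frac{\delta H_s}m,\qquad \mathsf R_v=E\sqrt{\frac{k\log(em/k)}m}+\delta\sqrt{\frac km}.\tag{1.3}$$

- **Upper bound.** A convex program achieves uniform joint error $O(\mathsf R_x+\mathsf R_v)$, with no restriction on the size of the corruption. Theorem 3.1 covers general structured signals.
- **Lower bound.** No decoder improves on $\mathsf R_x+\mathsf R_v$ by more than a constant factor (Theorem 3.3). For the signal alone, the optimal rate is $\mathsf R_x+(E+\delta)k/m$.
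- **General and generative priors.** For arbitrary priors of total entropy $H'$, the signal can be recovered with error $O\big(\sqrt{E(E+\delta)H'/m}+\delta H'/m\big)$ (Theorem 3.4).
- **Unconstrained Lasso.** With smaller penalties than those of [1], it attains the rate of constrained Lasso (Theorem 3.5).

### 1.2 Technical Contributions and Technically Related Works

**Fast rates.** Without noise, the rate $\tilde O(\delta s/m)$ is known for consistent reconstruction [5]. Chen and Yuan [3] attain it by projected gradient descent. The convex program of Jung, Maly, Palzer and Stollenwerk [4] has rate $\tilde O(m^{-1/3})$ over an $\ell_1$-ball. For binary observations, adversarial flips are treated in [6], and the transition from $m^{-1/2}$ to $m^{-1}$ is known up to logarithms [7, 8]. Abdalla, Balan and Chen [9] obtain uniform $\tilde O(m^{-1/2})$ rates for general discontinuous links, and remove the logarithmic loss for the sign link.

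Our upper bound handles noise, corruption and uniformity together, with no logarithmic loss. Its main tool is a variance-sensitive version of the quantized product embedding (QPE) of [1, 11].

**Lower bounds.** Counting cells gives a lower bound of order $\delta s/m$; see [3]. Chen, Mazumdar and Yuan [10] give one-bit lower bounds for approximately sparse signals, sharp up to logarithms. We know of no earlier bound that captures the factor $H_s$. We obtain it from an exact coupling and a second moment argument.

**Borrowed ideas.** The connection between $\ell_1$-penalized corruptions and Huber's loss is classical; see [12]. Theorem 3.1(b) follows the idea of regression depth [13], and Theorem 3.4 uses the one-sided loss of [3, 4]. Bounding the noise over an intersection of two balls follows [14]. The symmetrization in our second moment argument is inspired by the symmetric perceptron [15].

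### 1.3 Paper Outline

Section 2 fixes notation, Section 3 presents the results, and Section 4 concludes. The appendices contain auxiliary facts, the QPE and the deferred proofs.

## 2 Preliminaries

The constants $C,c$, and those implicit in $\lesssim$, depend only on the sub-Gaussian bound for the rows of $\Phi$. We write $\Sigma_s^n$ for the $s$-sparse vectors, $\mathbb B_2^n$ for the unit ball, and $\Delta_x=\hat x-x^\star$, $\Delta_v=\hat v-v^\star$. Terms carrying a factor $k$ vanish when $k=0$.

The Kolmogorov entropy $\mathscr H(\mathcal K,\rho)$ is the logarithm of the smallest size of a Euclidean $\rho$-net of $\mathcal K$. The Gaussian complexity is $\gamma(\mathcal T)=\mathbb E\sup_{h\in\mathcal T}|\langle Z,h\rangle|$, with $Z$ standard Gaussian.

The quantizer is $\mathcal Q_\delta(z)=\delta(\lfloor z/\delta\rfloor+\frac12)$. Its error $U(z)=\mathcal Q_\delta(z)-z$ is $\delta$-periodic and satisfies

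$$|U(z)|=\delta/2-\operatorname{dist}(z,\delta\mathbb Z).\tag{2.1}$$

We repeatedly use the basic property of dithering: *if $a\in\mathbb R^m$ is a function of $(\Phi,\epsilon)$, then $(a+\tau)\bmod\delta$ has i.i.d. uniform entries and is independent of $(\Phi,\epsilon)$.*

## 3 Main Results

**Assumption 1 (Sensing Ensemble).** The rows $\Phi_i$ are centered and isotropic, with $\|\Phi_i\|_{\psi_2}=O(1)$. The $\epsilon_i$ are centered, with $\|\epsilon_i\|_{\psi_2}\le E$. The $\tau_i$ are uniform on $[-\delta/2,\delta/2]$. All of these are independent.

**Assumption 2 (Structured Signals).** The signal lies in a set $\mathcal K\subset\mathbb B_2^n$ satisfying

$$\mathscr H(\mathcal K,\rho)\le d_0+d_1\log_+(1/\rho)\quad\text{for all }\rho>0,$$

where $1\le d_1\le\min\{d_0,m\}$. A norm $f$ is used in one of two ways.

- *Constrained version.* Let $\mathcal P(x)=0$ if $f(x)\le f(x^\star)$, and $\mathcal P(x)=\infty$ otherwise. Let $\mathcal T$ consist of the unit vectors in the descent cones of $f$ at points of $\mathcal K$.
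- *Unconstrained version.* Suppose that
$$f(x+h)-f(x)\ge f(h)-2\alpha\|h\|_2\qquad(x\in\mathcal K,\ h\in\mathbb R^n).\tag{3.1}$$
Let $\mathcal P=\frac\Lambda{2\alpha}f$, with $\Lambda$ specified below, and $\mathcal T=\{h\in\mathbb B_2^n:f(h)\le4\alpha\}$.

The entropy condition covers the structured sets of [1]. Condition (3.1) follows from the decomposability assumed there. It holds with $\alpha=\sqrt s$ for the $\ell_1$-norm on $s$-sparse vectors, and with $\alpha=\sqrt{2r}$ for the nuclear norm on rank-$r$ matrices.

### 3.1 Sparse Corruption with a Dead-Zone Lasso

Fix any $\gamma\ge\max\{1,\gamma(\mathcal T)\}$, recall $\kappa=\min\{E,\delta\}$, and put

$$H=d_0+d_1\log\frac{\max\{1,\delta\}}{\max\{\kappa,\delta d_1/m\}},\qquad d=\gamma^2+H,\qquad\bar k=k\sqrt{\log\frac{em}k}.$$

For large constants $A$ and $C_1$, define

$$\eta=A\Big(E+\frac{\delta(d+\bar k)}m\Big),\qquad p=\min\Big\{1,\frac\eta\delta\Big\},\qquad\theta=\frac{(\delta-\eta)_+}2,$$

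$$\Lambda=C_1\Big[\sqrt{mp}\,\big(\eta\gamma+p\delta\sqrt d\big)+\eta\bar k\Big].$$

We obtain $\hat x$ from the convex program

$$\min_{x,w}\ \frac12\operatorname{dist}^2\big(\dot y-\tau-\Phi x-w,\ [-\theta,\theta]^m\big)+\eta\|w\|_1+\mathcal P(x).\tag{3.2}$$

We obtain $\hat v$ by keeping the $k$ entries of $(\dot y-\tau-\Phi\hat x)/\sqrt m$ of largest magnitude and setting the others to zero.

Minimizing over $w$ turns (3.2) into the minimization of $\sum_i\ell(\dot y_i-\tau_i-\Phi_i^\top x)+\mathcal P(x)$, where

$$\psi(r):=\ell'(r)=\operatorname{sign}(r)\min\{(|r|-\theta)_+,\eta\}.$$

At low noise, $\psi$ ignores the measurements that lie well inside their quantization cells.

**Theorem 3.1 (Uniform Recovery).** *Under Assumptions 1 and 2, suppose $m\ge C_2(d+k)$ for a large constant $C_2$. Each of the following holds with probability at least $1-Ce^{-\gamma^2}$, simultaneously for all $x^\star\in\mathcal K$ and $v^\star\in\Sigma_k^m$. Here*

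$$\mathsf R=\frac{E\gamma}{\sqrt m}+\sqrt{\frac{\kappa\delta d}m}+\frac{\delta d}m.$$

*(a) Every solution of (3.2) satisfies*

$$\|\Delta_x\|_2\lesssim\mathsf R+(E+\delta)\frac{\bar k}m,\qquad\|\Delta_x\|_2+\|\Delta_v\|_2\lesssim\mathsf R+\mathsf R_v.$$

*(b) Suppose the rows are symmetric and $\mathcal T$ contains the normalized differences of points of $\mathcal K$. Replace $\bar k$ by $k$ in the tuning, and let $\chi$ be clipping to $[-1,1]$. Then the set of $\tilde x\in\mathcal K$ with*

$$\sup_{h\in\mathcal T}\Big|\sum_i\psi(\dot y_i-\tau_i-\Phi_i^\top\tilde x)\,\chi(\Phi_i^\top h)\Big|\le\Lambda$$

*is nonempty, and each of its points satisfies $\|\tilde x-x^\star\|_2\lesssim\mathsf R+(E+\delta)k/m$.*

*Proof.* We treat both parts together. In (a), let $\chi$ be the identity. In (b), read $k$ for $\bar k$. The constants are chosen in the order $C_1,A,C_2$.

Since $\bar k\le\sqrt{km}$, we may assume $m\ge2A(d+\bar k)$. It follows that $mp\ge A(d+\bar k)$. We condition on $\epsilon$ with $\|\epsilon\|_1\le C_0Em$, which holds with probability at least $1-e^{-m}$.

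**Step 1: Problem Reduction.** Write

$$S(x,h)=\sum_i\psi(\dot y_i-\tau_i-\Phi_i^\top x)\,\chi(\Phi_i^\top h).$$

We will show, uniformly in $(x^\star,v^\star)$, that

$$|S(x^\star,h)|\le\Lambda\qquad(h\in\mathcal T),\tag{3.3}$$

$$S(x^\star,h)-S(x^\star+th,h)\ge c_1mp\min\{t,\eta\}\qquad(h\in\mathcal T,\ \|h\|_2=1,\ t>0).\tag{3.4}$$

The constant $c_1$ will not depend on $A$.

**Step 2: Bounding the Score.** First let $v^\star=0$. The $i$-th residual at $x^\star$ is then $\epsilon_i+U(\Phi_i^\top x^\star+\tau_i+\epsilon_i)$. Consider the periodic functions

$$F_i(z)=\psi\big(\epsilon_i+U(z+\epsilon_i)\big).$$

If $\eta\le\delta$, then $|F_i|\le\eta$ and $F_i$ has variation at most $4\eta$ per period. It is nonzero on at most a fraction $(\eta+2|\epsilon_i|)/\delta$ of a period, and these fractions sum to $O(mp)$. Theorem B.3, applied to $F_i/(C\eta)$, gives $|S|\lesssim p\delta\sqrt{mpd}$.

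If $\eta>\delta$, then $p=1$. Apply Theorem B.3 to $(F_i-\psi(\epsilon_i))/(2\delta)$, and apply (A.1) to $\sum_i\psi(\epsilon_i)\chi(\Phi_i^\top h)$. This gives $|S|\lesssim\delta\sqrt{md}+\eta\gamma\sqrt m$.

A $k$-sparse corruption changes at most $k$ values of $\psi$, each by at most $2\eta$. In (b), this changes $S$ by at most $2\eta k$. In (a), (A.2) bounds the change by

$$C\eta\sqrt k\Big(\gamma+\sqrt{k\log(em/k)}\Big)\le C\eta\big(\gamma\sqrt{mp}+\bar k\big).$$

This proves (3.3).

**Step 3: Bounding the Curvature.** We use the net $\mathcal N_J$ and the exceptional sets $\mathcal J_x$ of Lemma B.1. For $x'\in\mathcal N_J$, let

$$I(x')=\big\{i:|\epsilon_i|\le\eta/8,\ \operatorname{dist}(\Phi_i^\top x'+\tau_i+\epsilon_i,\delta\mathbb Z)\le\eta/8\big\}.$$

For large $A$, at least $m/2$ indices satisfy the first condition. Each satisfies the second independently, with probability at least $p/4$. Moreover, $I(x')$ is independent of $\Phi$.

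By Chernoff's bound and Proposition A.2, the following therefore holds with probability at least $1-2e^{-cmp}$. For every unit $h\in\mathcal T$, at least $cmp$ indices $i\in I(x')$ have $|\Phi_i^\top h|\ge1/4$. We may take a union bound over $x'$, because $\log|\mathcal N_J|\le2(J+1)2^{-J}mp$ and $2^J\ge A/2$.

Take $x'=\pi_Jx^\star$, and discard the indices in $\mathcal J_{x^\star}\cup\operatorname{supp}v^\star$. There are at most $Cd+k$ of these, so $cmp/2$ indices remain.

On each remaining index, $|\Phi_i^\top(x^\star-x')|\le2\delta d/m\le\eta/8$. By (2.1), the residual $r_i$ at $x^\star$ satisfies $\big||r_i|-\delta/2\big|\le3\eta/8$. Hence $\psi$ has slope one on $[r_i-\eta/8,r_i+\eta/8]$, whether or not $\eta\le\delta$.

Each such index contributes at least $\frac14\min\{t/4,\eta/8\}$ to the left side of (3.4). All other contributions are nonnegative because $\psi$ is monotone. This proves (3.4).

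**Step 4: Combining Everything.** Write the signal error as $th$ with $\|h\|_2=1$. Then $h\in\mathcal T$, and the left side of (3.4) is at most $2\Lambda$. This follows from Lemma A.3 in (a), and from (3.3) and feasibility in (b). In (b), (3.3) also shows that $x^\star$ is feasible.

Since $\Lambda\le3C_1mp\eta/\sqrt A$, a large $A$ forces $t<\eta$. Thus $t\lesssim\Lambda/(mp)$. There are two cases.

- If $\eta\le\delta$, then $E=\kappa$ and $\Lambda/(mp)\lesssim\sqrt{\eta\delta d/m}+\delta\bar k/m\lesssim\mathsf R+\delta\bar k/m$.
- If $\eta>\delta$, then $\delta<\eta\le2AE$, so $\Lambda/m\lesssim\mathsf R+E\bar k/m$.

This proves the signal bounds.

Finally, $\dot y-\tau-\Phi\hat x=\sqrt m\,v^\star+\epsilon+b-\Phi\Delta_x$ with $\|b\|_\infty\le\delta/2$. Restricting to the union of the supports of $\hat v$ and $v^\star$ gives

$$\sqrt m\,\|\Delta_v\|_2\le2\max_{|I|\le2k}\|(\epsilon+b-\Phi\Delta_x)_I\|_2.$$

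Now remove the conditioning on $\epsilon$. By (A.2), the right side is $O\big(E\gamma+\sqrt m\,\mathsf R_v+\sqrt m\,\|\Delta_x\|_2\big)$. Since $(E+\delta)\bar k/m\le\mathsf R_v$, the joint bound follows. ∎

**Corollary 3.2 (Sparse and Low-Rank Signals).** *Let $\delta\le1$. For $\mathcal K=\Sigma_s^n\cap\mathbb B_2^n$ and $f=\|\cdot\|_1$, Theorem 3.1 holds with $d\asymp H_s$ and $\mathsf R\asymp\mathsf R_x$. For $n_1\times n_2$ matrices of rank at most $r$ and the nuclear norm, it holds with*

$$\gamma^2\asymp r(n_1+n_2),\qquad d\asymp\gamma^2\log\frac e{\max\{\kappa,\delta\gamma^2/m\}}.$$

*Proof.* The standard width and entropy estimates [1, Appendices A.2 and C] give $\gamma^2\asymp d_0\asymp s\log(en/s)$ and $d_1=s$ in the first case. They give $\gamma^2\asymp d_0\asymp d_1\asymp r(n_1+n_2)$ in the second. In both cases, the set $\mathcal T$ of the unconstrained version contains the differences required in part (b). ∎

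**Remark 1 (Comparison with Constrained Lasso).** Up to a constant, $\mathsf R_x+\mathsf R_v$ never exceeds (1.2). When $E=0$, the signal error drops from $\tilde O\big(\delta\sqrt{(s+k)/m}\big)$ to $O\big(\delta(H_s+\bar k)/m\big)$, and the joint error becomes $O\big(\delta H_s/m+\delta\sqrt{k/m}\big)$. The unconstrained version needs neither $\|x^\star\|_1$ nor $\|v^\star\|_1$.

**Remark 2 (Lasso Cannot Be Faster).** It was suspected in [1] that their Lasso cannot attain the rate $m^{-1}$. This is true of every decoder that ignores $\tau$. Take a Rademacher matrix, $E=0$, $v^\star=0$ and $x^\star=\pm\delta e_1/(8\sqrt m)$. Given $\Phi$, the outputs take the values $\pm\delta/2$, and equal $\delta/2$ with probability $\frac12+\Phi_i^\top x^\star/\delta$. The two laws have Kullback–Leibler divergence less than $1/2$, and the two signals have the same value of every norm. Le Cam's method gives error at least $\delta/(8\sqrt m)$ with probability at least $1/4$ for one of them.

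### 3.2 Matching Lower Bounds

A decoder is any measurable function of $(\Phi,\tau,\dot y)$.

**Theorem 3.3 (Optimality).** *Let $\Phi$ be standard Gaussian and $\epsilon\sim\mathcal N(0,E^2I_m)$, with $E\ge0$. Suppose that*

$$\delta\le1,\qquad3\le s\le\min\{m,n\},\qquad0\le k\le m,\qquad m\ge H_s\log m,\qquad\mathsf R_x+\mathsf R_v\le1.$$

*For every decoder, each of the events*

$$\sup\|\Delta_x\|_2\ge c\Big(\mathsf R_x+(E+\delta)\frac km\Big),\qquad\sup\big(\|\Delta_x\|_2+\|\Delta_v\|_2\big)\ge c(\mathsf R_x+\mathsf R_v)$$

*has probability at least $c$. The suprema are over $x^\star\in\Sigma_s^n\cap\mathbb B_2^n$ and $v^\star\in\Sigma_k^m\cap\mathbb B_2^m$.*

*If the first column of $\Phi$ is instead Rademacher, then $m\ge H_s$ suffices in place of $m\ge H_s\log m$.*

The proof is in Appendix C.1. The last statement shows that, under Assumption 1, the upper bounds are sharp down to the sample size required by Theorem 3.1.

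**Remark 3 (The Cost of Uniformity).** When $E=\delta$, the optimal uniform joint error has order

$$\delta\sqrt{\frac{s\log\frac{en}{s\delta}+k\log\frac{em}k}m}.$$

The non-uniform bound of [2] contains no $\log(1/\delta)$. So in (1.2), the factor $\log(1/\delta)$ attached to $s$ is a true cost of uniformity, while the one attached to $k$ can be removed. When $E=k=0$, the optimal uniform error has order $\frac{\delta s}m\log\frac{enm}{s^2\delta}$.

### 3.3 General and Generative Priors

We now allow any low-complexity corruption. Define

$$\mathcal B(a,b)=\int_a^b\big(\mathcal Q_\delta(t)-\mathcal Q_\delta(a)\big)\,dt=\tfrac12\big(\mathcal Q_\delta(a)-b\big)^2-\tfrac12U(b)^2.\tag{3.5}$$

The two expressions agree at $b=a$ and have the same derivative in $b$. The function $\mathcal B$ is nonnegative and convex in $b$, and depends on $a$ only through $\mathcal Q_\delta(a)$.

**Theorem 3.4 (Arbitrary Priors).** *Let $\mathcal K_x\subset\mathbb R^n$ and $\mathcal K_v\subset\mathbb R^m$ be compact. Put $\rho=\delta/(m+n)^2$, and let*

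$$H'\ge\max\{1,\mathscr H(\mathcal K_x,\rho)+\mathscr H(\mathcal K_v,\rho)\}.$$

*Let $(\hat x,\hat v)$ minimize $\sum_i\mathcal B(\dot y_i,\Phi_i^\top x+\sqrt m\,v_i+\tau_i)$ over $\mathcal K_x\times\mathcal K_v$. Under Assumption 1, if $m\ge CH'$, then with probability at least $1-Ce^{-H'}$,*

$$\|\Delta_x\|_2\lesssim\sqrt{\frac{E(E+\delta)H'}m}+\frac{\delta H'}m\qquad\text{for all }(x^\star,v^\star)\in\mathcal K_x\times\mathcal K_v.$$

The proof is in Appendix C.2. Up to logarithms, $H'$ is the sum of the squared Gaussian widths for structured sets, and the sum of the latent dimensions for Lipschitz generative models. In both settings, [1] gives $\tilde O\big((E+\delta)\sqrt{H'/m}\big)$. Like the generative program of [1], this program is in general nonconvex.

### 3.4 Structured Priors with Unconstrained Lasso

Let $\mathcal K_x,\mathcal K_v$ be subsets of the unit balls. We use the following QPE from [1, Appendix B.3]. Put $H_\star=\mathscr H(\mathcal K_x,\rho_1)+\mathscr H(\mathcal K_v,\rho_2)$ and $\zeta=4\delta H_\star/m$. With $\omega$ denoting Gaussian width, suppose that

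$$m\ge CH_\star,\quad\rho_1\le\frac{c\zeta}{\sqrt{\log(\delta/\zeta)}},\quad\omega\big((\mathcal K_x-\mathcal K_x)\cap\rho_1\mathbb B_2^n\big)\le c\zeta\sqrt{\frac{m\zeta}\delta},\quad\rho_2\le c\zeta\sqrt{\frac\zeta\delta}.\tag{3.6}$$

Fix $\mathcal E\subset\mathbb B_2^{n+m}$. Then with probability at least $1-12e^{-cH_\star}$, for all $(x^\star,v^\star)\in\mathcal K_x\times\mathcal K_v$,

$$\sup_{(a,b)\in\mathcal E}\big|\langle\dot y-\Phi x^\star-\sqrt m\,v^\star-\epsilon,\ \Phi a+\sqrt m\,b\rangle\big|\lesssim\delta\sqrt m\big(\gamma(\mathcal E)+\sqrt{H_\star}\big).\tag{3.7}$$

**Theorem 3.5 (Unconstrained Lasso).** *Let the norms $f,g$ satisfy (3.1) on $\mathcal K_x,\mathcal K_v$ with constants $\alpha_x,\alpha_v$. Define*

$$F(a,b)=\frac{f(a)}{\alpha_x}+\frac{g(b)}{\alpha_v},\qquad\mathcal E=\{F\le8\}\cap\mathbb B_2^{n+m},\qquad\Gamma=\max\{1,\gamma(\mathcal E)\},$$

*and $\Lambda'=C\sqrt m\,\big[(E+\delta)\Gamma+\delta\sqrt{H_\star}\big]$. Suppose Assumption 1 and (3.6) hold, and $m\ge C\Gamma^2$. With probability at least $1-Ce^{-\Gamma^2}-12e^{-cH_\star}$, for all $(x^\star,v^\star)\in\mathcal K_x\times\mathcal K_v$, every minimizer of $\|\dot y-\Phi x-\sqrt m\,v\|_2^2+\frac{\Lambda'}4F(x,v)$ satisfies*

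$$\|(\Delta_x,\Delta_v)\|_2\lesssim\frac{(E+\delta)\Gamma+\delta\sqrt{H_\star}}{\sqrt m}.$$

*Proof.* The norm $F$ satisfies (3.1) with $\alpha=2$. By (A.1) and $\|\epsilon\|_2\lesssim E\sqrt m$, we have $\sup_{\mathcal E}|\langle\epsilon,\Phi a+\sqrt m\,b\rangle|\lesssim E\Gamma\sqrt m$. Together with (3.7), this bounds the gradient at the truth by $\Lambda'$ on $\mathcal E$.

Write $\Delta=(\Delta_x,\Delta_v)$. Lemma A.3 gives $\Delta/\|\Delta\|_2\in\mathcal E$ and $\|\Phi\Delta_x+\sqrt m\,\Delta_v\|_2^2\le\Lambda'\|\Delta\|_2$.

By [20, Theorem 1], with probability at least $1-e^{-\Gamma^2}$, every unit $(a,b)\in\mathcal E$ has $\|\Phi a+\sqrt m\,b\|_2\ge\sqrt m-C\Gamma\ge\sqrt m/2$. Hence $\|\Delta\|_2\le4\Lambda'/m$. ∎

The bound in [1, Section 3.2] has an extra factor $\alpha_x+\alpha_v$ in front of $\sqrt{H_\star}$. In the sparse case, $\Gamma^2\lesssim s\log(en/s)+k\log(em/k)$, so Theorem 3.5 recovers the constrained rate (1.2).

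## 4 Concluding Remarks

For sparse signals and corruptions, the optimal uniform joint error is $\mathsf R_x+\mathsf R_v$, and a convex program attains it. Three algorithmic questions remain.

- For the signal alone, the convex program loses $\sqrt{\log(em/k)}$ in the corruption term. The decoder that removes this factor is not known to be efficient.
- For non-sparse corruptions, our fast signal rate uses a nonconvex program.
- The tuning of (3.2) requires upper bounds on $E$, $k$ and the signal complexity.

## Appendix A. Auxiliary Facts

**Proposition A.1 (Talagrand's Comparison Inequality [17, Section 8.6]).** *Let $\mathcal T\subset\mathbb B_2^n$. If $Z_0=0$ and $\|Z_h-Z_{h'}\|_{\psi_2}\le M\|h-h'\|_2$ on $\mathcal T\cup\{0\}$, then*

$$\Big\|\sup_{h\in\mathcal T}|Z_h|\Big\|_{L^u}\lesssim M\big(\gamma(\mathcal T)+\sqrt u\big)\qquad(u\ge1).\tag{A.1}$$

By Markov's inequality, an $L^u$ bound gives a bound of the same order with probability at least $1-e^{-u}$. Apply this to $\langle a,\Phi h\rangle$, and take a union bound over $\frac12$-nets of the $l$-dimensional coordinate spheres. With probability at least $1-e^{-u}$,

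$$\sup_{h\in\mathcal T}\max_{|I|\le l}\|(\Phi h)_I\|_2\lesssim\gamma(\mathcal T)+\sqrt{l\log\tfrac{em}l+u},\qquad\max_{|I|\le l}\|\epsilon_I\|_2\lesssim E\sqrt{l\log\tfrac{em}l+u}.\tag{A.2}$$

**Proposition A.2 (Small-Ball Estimate; see [16]).** *Let $I\subset[m]$ be fixed, with $|I|\ge C\gamma^2$. With probability at least $1-e^{-c|I|}$, every unit $h\in\mathcal T$ has $|\Phi_i^\top h|\ge1/4$ for at least $c|I|$ indices $i\in I$.*

*Proof.* Consider $\sum_{i\in I}\min\{1,(4|\Phi_i^\top h|-1)_+\}$. Its mean is at least $c_0|I|$ by the Paley–Zygmund inequality. By (A.1) with $u=c|I|$, its deviation from the mean is at most $c_0|I|/2$, uniformly in $h$. ∎

**Lemma A.3 (Basic Inequality).** *Let $\mathcal P,\mathcal T$ be as in Assumption 2, and let $x^\star\in\mathcal K$. Suppose $\mathcal L$ is convex and differentiable, with $\sup_{h\in\mathcal T}|\langle\nabla\mathcal L(x^\star),h\rangle|\le\Lambda$. If $x^\star+\Delta$ minimizes $\mathcal L+\mathcal P$ and $\Delta\ne0$, then $\Delta/\|\Delta\|_2\in\mathcal T$ and*

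$$\langle\nabla\mathcal L(x^\star+\Delta)-\nabla\mathcal L(x^\star),\Delta\rangle\le2\Lambda\|\Delta\|_2.$$

*Proof.* Optimality gives $\langle\nabla\mathcal L(x^\star+\Delta),\Delta\rangle\le\mathcal P(x^\star)-\mathcal P(x^\star+\Delta)$. This settles the constrained version. In the unconstrained version, (3.1) bounds the inner product in the statement by

$$\Lambda\Big[\max\Big\{\|\Delta\|_2,\frac{f(\Delta)}{4\alpha}\Big\}+\|\Delta\|_2-\frac{f(\Delta)}{2\alpha}\Big].$$

Convexity makes that inner product nonnegative. Hence $f(\Delta)\le4\alpha\|\Delta\|_2$, and both claims follow. ∎

## Appendix B. Quantized Product Embedding

Throughout this appendix, $\chi$ is the identity or, for symmetric rows, clipping to $[-1,1]$. In both cases $\mathbb E\chi(\Phi_i^\top h)=0$. We assume $\max\{\kappa/\delta,d/m\}\le p\le1$, as holds in Section 3.1.

### B.1 Nets and Sparse Multipliers

Let $J=\lfloor\log_2(mp/d)\rfloor$ and $q_j=2^{-j}p$, so that $d\le mq_J\le2d$. Let $\mathcal N_j$ be a minimal $\delta q_j^2$-net of $\mathcal K$, with nearest-point map $\pi_j$. Put

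$$\mathcal J_x=\{i:|\Phi_i^\top(x-\pi_Jx)|>\delta q_J\}.$$

**Lemma B.1.** *We have $\log|\mathcal N_j|\le2(j+1)d$. With probability at least $1-e^{-m}$, $|\mathcal J_x|\lesssim mq_J^2$ for all $x\in\mathcal K$.*

*Proof.* Assumption 2 gives

$$\log|\mathcal N_j|\le d_0+d_1\log_+(1/\delta)+2d_1\log(1/p)+2jd_1\le2H+2jd.$$

Put $\rho=\delta q_J^2$. Dudley's inequality and Assumption 2 give

$$\gamma\big((\mathcal K-\mathcal K)\cap\rho\mathbb B_2^n\big)\lesssim\rho\sqrt{(J+1)d}\le\rho\sqrt m.$$

By (A.2), $\|\Phi(x-\pi_Jx)\|_2^2\lesssim m\rho^2$ for all $x$. Dividing by $(\delta q_J)^2$ bounds $|\mathcal J_x|$. ∎

The next lemma allows the multipliers to depend on the rows.

**Lemma B.2.** *Let $(\zeta_i,\Phi_i)$ be independent pairs. Suppose $|\zeta_i|\le1$, $\mathbb E[\zeta_i\chi(\Phi_i^\top h)]=0$ for all $h$, and $\big\|\mathbb E[|\zeta_i|\mid\Phi_i]\big\|_{L^2}\le\beta_i$. Then, for $u\ge1$,*

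$$\Big\|\sup_{h\in\mathcal T}\Big|\sum_i\zeta_i\chi(\Phi_i^\top h)\Big|\Big\|_{L^u}\lesssim\Big(\sum_i\beta_i+u\Big)^{1/2}(\gamma+\sqrt u).$$

*Proof.* We may assume $0<\beta_i\le1$. Let $V_i$ be independent uniform variables on $[0,1]$. By Jensen's inequality, we may replace $\zeta_i$ by $\zeta_i'=\operatorname{sign}(\zeta_i)\mathbf 1\{V_i\le|\zeta_i|\}$.

Put $b_i=\mathbf 1\{V_i\le\max(|\zeta_i|,\beta_i)\}$, so that $\beta_i\le\mathbb Eb_i\le2\beta_i$. Given $b_i=1$, the law of $\Phi_i$ has density at most $1+\mathbb E[|\zeta_i|\mid\Phi_i]/\beta_i$ with respect to its original law. This density has $L^2$-norm at most $2$. By Cauchy–Schwarz, $\Phi_i$ remains $O(1)$-sub-Gaussian under the conditioning.

The variable $\zeta_i'\chi(\Phi_i^\top h)$ is centered and vanishes when $b_i=0$. It is therefore also centered given $b_i=1$. So, conditionally on $(b_i)$, (A.1) applies with $M=C(\sum_ib_i)^{1/2}$. Finally, Bernstein's inequality gives $\|\sum_ib_i\|_{L^u}\lesssim\sum_i\beta_i+u$. ∎

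### B.2 Global QPE

**Theorem B.3 (Variance-Sensitive QPE).** *Let $\phi_1,\dots,\phi_m$ be fixed, right-continuous, $\delta$-periodic functions. Suppose each is bounded by $1$ and has total variation at most $1$ per period, and that*

$$\sum_i\frac1\delta\int_0^\delta|\phi_i|\le mp.$$

*Then with probability at least $1-Ce^{-d}$,*

$$\sup_{x\in\mathcal K,\ h\in\mathcal T}\Big|\sum_i\phi_i(\Phi_i^\top x+\tau_i)\chi(\Phi_i^\top h)\Big|\lesssim\sqrt{mpd}.$$

*Proof.* Write $\phi_i[x]=\phi_i(\Phi_i^\top x+\tau_i)$ and $u_j=5(j+1)d$. We telescope along $\pi_0x,\dots,\pi_Jx,x$.

**Step 1: The Coarsest Net.** For fixed $x'$, the variable $\phi_i[x']$ is independent of $\Phi_i$. Lemma B.2 with $u=u_0$, and a union bound over $\mathcal N_0$, give a contribution of $O(\sqrt{mpd})$.

**Step 2: The Links.** Fix $x'\in\mathcal N_j$ and $x''\in\mathcal N_{j-1}$ with $\|x'-x''\|_2\le4\delta q_j$. Every link has this form. For $\zeta_i=\phi_i[x']-\phi_i[x'']$, periodicity and the variation bound give

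$$|\zeta_i|\le1,\qquad\mathbb E[\zeta_i\mid\Phi_i]=0,\qquad\mathbb E[|\zeta_i|\mid\Phi_i]\le|\Phi_i^\top(x'-x'')|/\delta.$$

Apply Lemma B.2 with $\beta_i=4q_j$ and $u=u_j$. With failure probability at most $e^{-(j+1)d}$, every link at level $j$ contributes

$$O\Big(\sqrt{(mq_j+u_j)u_j}\Big)=O\big((j+1)2^{-j/2}\sqrt{mpd}\big),$$

where we used $d\le mq_j$. These contributions sum to $O(\sqrt{mpd})$.

**Step 3: Extension to the Whole Set.** By Lemma B.1 and (A.2), the indices in $\mathcal J_x$ contribute at most $|\mathcal J_x|^{1/2}\|\Phi h\|_2\lesssim mq_J\lesssim d$.

For the other indices, $|\phi_i[x]-\phi_i[\pi_Jx]|\le o_i(\pi_Jx)$, where

$$o_i(x')=\sup_{|a|\le\delta q_J}\big|\phi_i(\Phi_i^\top x'+\tau_i+a)-\phi_i[x']\big|.$$

For fixed $x'$, the vector $o=o(x')$ is independent of $\Phi$. Its entries are independent, lie in $[0,1]$, and have means at most $2q_J$. Bernstein's inequality gives $\|o\|_2^2\le\|o\|_1\lesssim u_J$.

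Condition on $o$ and apply (A.1) to $\sum_io_i\big(|\Phi_i^\top h|-\mathbb E|\Phi_i^\top h|\big)$. With total failure probability at most $2e^{-u_J}$,

$$\sup_{h\in\mathcal T}\sum_io_i|\Phi_i^\top h|\lesssim\|o\|_1+\|o\|_2\sqrt{u_J}\lesssim u_J.$$

Take a union bound over $\mathcal N_J$. Since $u_J\lesssim2^{J/2}d\le\sqrt{mpd}$, the proof is complete. ∎

## Appendix C. Deferred Proofs

### C.1 The Proof of Theorem 3.3 (Optimality)

We use an elementary fact. If a Gaussian variable has standard deviation $\varsigma$, then its density $\mathsf p$ modulo $1$ satisfies

$$\|\mathsf p-1\|_\infty\le\frac1{\sqrt{2\pi}\,\varsigma}.\tag{C.1}$$

Indeed, $\mathsf p$ has mean one, and its variation around the circle is at most that of the Gaussian density.

The key lemma makes two shifted measurements exactly indistinguishable, without changing the marginal law of the noise.

**Lemma C.1 (Exact Coupling).** *Fix $R\ge1/2$, $\tau\in\mathbb R$ and $|a|\le1/16$. Let $w\sim\mathcal N(0,R^2)$ and $\epsilon\sim\mathcal N(0,E^2)$ be independent, and put $\kappa=\min\{E,1\}$. There are functions $L_\pm(w,z)\ge0$, even and $1$-periodic in $w$, with the following properties.*

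1. *$\mathbb E_wL_\pm(w,\epsilon)=1$ almost surely.*
2. *Under the measure with density $L_\pm(w,\epsilon)$, the law of $\big(w,\mathcal Q_1(w\pm a+\epsilon+\tau)\big)$ does not depend on the sign.*
3. *For either sign, $G=L_\pm-1$ satisfies*
$$\mathbb E_\epsilon\Big(\int_0^1|G(w,\epsilon)|\,dw\Big)^2\lesssim a^2,\qquad\mathbb E_\epsilon\int_0^1G(w,\epsilon)^2\,dw\lesssim\min\{|a|,a^2/\kappa\}.$$

*Proof.* We may assume $a\ne0$. Let

$$D(w,z)=\min\{\operatorname{dist}(z+\tau+w,\mathbb Z),\ \operatorname{dist}(z+\tau-w,\mathbb Z)\}.$$

This function is even and periodic in $w$, and $1$-Lipschitz in $z$. By (C.1), $\mathbb P_w(D\le u)\le8u$. Define

$$B(w,z)=\frac{\mathbf 1\{D>|a|\}}{\mathbb P_w(D>|a|)},\qquad\text{so that}\quad|B-1|\lesssim|a|+\mathbf 1\{D\le|a|\}.$$

Put $\lambda=\kappa/100$. If $|a|>\lambda/100$, which includes the case $E=0$, then $L_\pm=B$ has all three properties. Assume from now on that $|a|\le\lambda/100$.

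**Construction.** Let

$$\xi_0=\min\{1,(2-D/\lambda)_+\},\qquad\bar\xi(z)=\mathbb E_w\xi_0(w,z),\qquad\xi=\frac{\xi_0-\bar\xi}{1-\bar\xi}.$$

We have $\bar\xi\le16\lambda\le1/6$ and $|\bar\xi'|\le16$. Hence $\mathbb E_w\xi=0$, $-1/5\le\xi\le1$ and $|\partial_z\xi|\le2/\lambda$. Also, $\xi=1$ wherever $D\le\lambda$.

Let $\varphi$ be the density of $\epsilon$, and put $\nu(z)=\varphi(|z|+|a|)$. Note that $\nu\le\varphi(z)$ on $[z-|a|,z+|a|]$. Define $L_\pm$ by

$$W_\pm(w,z)=\xi(w,z\pm a)\int_z^{z\pm a}\nu,\qquad\varphi L_\pm=\nu+\partial_zW_\pm+(\varphi-\nu)B.$$

Property 1 follows from $\mathbb E_wW_\pm=0$ and $\mathbb E_wB=1$.

**Nonnegativity.** If $D(w,z)\le|a|$, then $B=0$ and $\xi=1$ near $z\pm a$. So $\varphi L_\pm=\nu(z\pm a)\ge0$.

Otherwise $B\ge1$, and

$$\varphi L_\pm\ge\varphi(z)+\xi(w,z\pm a)\big[\nu(z\pm a)-\nu(z)\big]-\frac{2|a|}\lambda\varphi(z).$$

With $\beta=\nu(z)/\varphi(z)$, we have

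$$\nu(z\pm a)\ge\varphi(|z|+2|a|)=\beta^2e^{-a^2/E^2}\varphi(z)\ge\tfrac12\beta^2\varphi(z).$$

The bracket therefore lies in $[-\varphi(z)/2,\varphi(z)]$. It follows that $L_\pm\ge\frac12-\frac1{50}>0$.

**Property 2.** Fix $w$ and a threshold $\vartheta\in\mathbb Z-w-\tau$. Since $\xi(w,\vartheta)=1$,

$$\int_{-\infty}^{\vartheta\mp a}(\nu+\partial_zW_\pm)\,dz=\int_{-\infty}^{\vartheta}\nu\,dz.$$

Moreover, $B(w,\cdot)$ vanishes on $[\vartheta-|a|,\vartheta+|a|]$. So the tilted mass of $\{\epsilon\pm a<\vartheta\}$ is the same for both signs, at every threshold.

**Property 3.** Put $\Omega=\lambda+\mathbf 1\{D(w,z)\le3\lambda\}$. Each of $|\xi(w,z\pm a)|$, $\lambda|\partial_z\xi(w,z\pm a)|$ and $|B-1|$ is $O(\Omega)$. Both $1-\beta$ and $|\nu(z\pm a)-\nu(z)|/\varphi(z)$ are at most $2|a|(|z|+|a|)/E^2$. Since $G=\partial_zW_\pm/\varphi+(1-\beta)(B-1)$, we obtain

$$|G(w,z)|\lesssim\frac{|a|}\lambda\Big(1+\frac{|z|}E\Big)\Omega.$$

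The integrals of $\Omega$ and $\Omega^2$ over $w\in[0,1]$ are $O(\lambda)$, which gives both bounds. ∎

*Proof of Theorem 3.3.* It suffices to prove a lower bound for each term of the rates separately. Steps 1–3 treat $\sqrt{\kappa\delta H_s/m}+\delta H_s/m$, and Step 4 treats the others.

**Step 1: Reduction to a Second Moment.** Take $v^\star=0$ and write $H=H_s$. Put $R=1/(2\delta)$, and measure all quantities in units of $\delta$ until the end of Step 3. The signal ball now has radius $2R\ge1$, and

$$H=s\log\frac{en}s+s\log\frac{2R}{\max\{\kappa,s/m\}}.$$

For a small constant $c_*$, set

$$\eta=\max\{\kappa,H/m\}\le1,\qquad t=c_*\sqrt{\eta H/m},\qquad a_i=t\Phi_{i1}.$$

With probability at least $1/2$, we have $\sum_ia_i^2\le4mt^2$ and $\max_i|a_i|\le1/16$. This is the only use of the factor $\log m$ in the sample size, and a Rademacher first column makes it unnecessary.

Condition on such a first column and on $\tau$. Let $P$ be the law of the remaining randomness, and let $\mathcal F$ be the event that the uniform signal error is at least $t$.

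Let $x$ be $(s-1)$-sparse, with $x_1=0$ and $\|x\|_2=R$. Both $x\pm te_1$ are admissible signals. Applying Lemma C.1 with parameters $(a_i,\tau_i)$, define

$$dP_{x,\pm}=\prod_iL_{i,\pm}(\Phi_i^\top x,\epsilon_i)\,dP.$$

By Property 2, the data generated by $x+te_1$ under $P_{x,+}$ have the same law as the data generated by $x-te_1$ under $P_{x,-}$. Hence $P_{x,+}(\mathcal F)+P_{x,-}(\mathcal F)\ge1$.

Average over a prior on $x$. For one of the signs, the mixture gives $\mathcal F$ probability at least $1/2$. Cauchy–Schwarz then yields

$$\frac1{4P(\mathcal F)}\le\mathbb E_{x,x'}\prod_i\big(1+b_i(\varrho)\big)\le\mathbb E_{x,x'}e^{\Psi(\varrho)}.\tag{C.2}$$

Here $x,x'$ are independent draws from the prior, $\varrho=\langle x,x'\rangle/R^2$, and

$$b_i(\varrho)=\mathbb E\big[G_i(w,\epsilon_i)G_i(w',\epsilon_i)\big],\qquad\Psi=\sum_ib_i,$$

where $w,w'$ are jointly Gaussian with variance $R^2$ and correlation $\varrho$. It remains to choose the prior so that the right side of (C.2) is $O(1)$.

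**Step 2: Bounding the Correlation.** Each $G_i(\cdot,z)$ is even and centered. Its Hermite expansion therefore has only even degrees, all at least two. Consequently,

$$\Psi(\varrho)/\varrho^2\ \text{ is nonnegative and nondecreasing in }|\varrho|.\tag{C.3}$$

Property 3 and (C.1) give $\Psi(1)\lesssim m\min\{t,t^2/\kappa\}\lesssim c_*H$.

Put $\sigma=\sqrt{1-\varrho^2}$. Given $w$, the variable $w'$ has standard deviation $R\sigma$. By (C.1),

$$\Big|\mathbb E[G_i(w',z)\mid w]-\int_0^1G_i(\cdot,z)\Big|\le\frac1{R\sigma}\int_0^1|G_i(\cdot,z)|.$$

Multiply the expression inside the absolute value by $G_i(w,z)$ and take expectations. Since $G_i(w,z)$ is centered, Property 3 gives $b_i(\varrho)\lesssim a_i^2/(R\sigma)$. With $M=2R/\eta\ge1$, we have shown

$$\Psi(\varrho)\lesssim c_*H\min\Big\{\varrho^2,\frac1{M\sigma}\Big\}.\tag{C.4}$$

**Step 3: Choosing the Prior.** We have $\eta\le(H/s)\max\{\kappa,s/m\}$ and $s\log(H/s)\le H/2$. These imply

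$$H\le2s\log(en/s)+2s\log M.$$

So at least one of the following cases applies.

*Case 1: $H\le4s\log(en/s)$.* Put $s'=s-1$. Give $x$ a uniformly random support of size $s'$ in $\{2,\dots,n\}$, with independent entries $\pm R/\sqrt{s'}$. Write $q=s'/(n-1)$ and $l=\log(e/q)$.

The overlap of two supports is hypergeometric. Comparing its moment generating function with the binomial one gives

$$\mathbb Ee^{\mu s'\varrho}\le\exp\big(s'q(\cosh\mu-1)\big)\le\exp\big(s'q\mu^2e^\mu/2\big)\qquad(\mu\ge0).$$

For $0\le u\le1$, take $\mu=ul/2$ and use $qle^{l/2}\le2$. We obtain

$$\mathbb P(|\varrho|\ge u)\le2e^{-s'lu^2/4}.$$

By (C.4), $\Psi(\varrho)\lesssim c_*s'l\varrho^2$. Hence $\mathbb Ee^\Psi=O(1)$ for small $c_*$.

*Case 2: $H\le4s\log M$.* Let $x$ be uniform on the sphere of radius $R$ in coordinates $2,\dots,s$. Since $\log M\cdot\min\{1,(M\sigma)^{-1}\}\le\log(e/\sigma)$, (C.4) gives

$$\Psi(\varrho)\lesssim c_*s\log(e/\sigma).$$

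For $|\varrho|\le1/2$, (C.3) improves this to $\Psi(\varrho)\le4\varrho^2\Psi(1/2)\lesssim c_*s\varrho^2$. For small $c_*$, it follows that $\Psi(\varrho)\le\frac s6\log(1/\sigma)$ for all $\varrho$.

The density of $\varrho$ is proportional to $\sigma^{s-4}$. Thus, uniformly in $s\ge3$,

$$\mathbb Ee^\Psi\le\frac{\int_{-1}^1\sigma^{5s/6-4}\,d\varrho}{\int_{-1}^1\sigma^{s-4}\,d\varrho}=O(1).$$

In both cases $P(\mathcal F)\ge c$. In the original units, $t\asymp\sqrt{\kappa\delta H_s/m}+\delta H_s/m$, as required.

**Step 4: The Remaining Terms.** The terms $E\sqrt{s\log(en/s)/m}$ and $E\sqrt{k\log(em/k)/m}$ are the classical Fano lower bounds for sparse Gaussian regression and sparse Gaussian means [18, Theorem 2.5], [19]. They hold with constant probability even before quantization. The hypotheses they use have norm at most a small multiple of $\mathsf R_x+\mathsf R_v\le1$, so they are admissible.

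For the term $\delta\sqrt{k/m}$, take $x^\star=0$. Put $v_i=\delta/(2\sqrt m)$ for those $i\le k$ with $\mathcal Q_\delta(\epsilon_i+\tau_i+\delta/2)=\mathcal Q_\delta(\epsilon_i+\tau_i)$, and $v_i=0$ otherwise. The corruptions $v$ and $0$ give identical data. With probability at least $1/2$, $v$ has at least $k/2$ nonzero entries.

For the signal term $(E+\delta)k/m$, put $t=c\max\{E,\delta\}k/m$ and $a_i=t\Phi_{i1}$. Given $(\Phi,\tau)$, we couple two copies $\epsilon,\epsilon'$ of the noise. If $E\le\delta$, take $\epsilon'=\epsilon$. Otherwise, couple $\epsilon_i$ and $a_i+\epsilon_i'$ maximally, so that

$$\mathbb E\big[(a_i+\epsilon_i'-\epsilon_i)^2\mid\Phi\big]\le2\int z^2|\varphi(z-a_i)-\varphi(z)|\,dz\lesssim|a_i|(E+|a_i|).$$

Set $\sqrt m\,v_i=a_i+\epsilon_i'-\epsilon_i$ wherever $\mathcal Q_\delta(a_i+\epsilon_i'+\tau_i)\ne\mathcal Q_\delta(\epsilon_i+\tau_i)$, and $v_i=0$ elsewhere. In both cases,

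$$\mathbb E\|v\|_0\le\frac{mt}{\max\{E,\delta\}}=ck,\qquad\mathbb E\|v\|_2^2\lesssim t(E+t)\lesssim c\,\mathsf R_v^2.$$

So $v$ is admissible with probability at least $1/2$. The pair $(0,v)$ with noise $\epsilon$ gives the same data as $(te_1,0)$ with noise $\epsilon'$. Hence the uniform signal error is at least $t/2$ with probability at least $1/4$. ∎

### C.2 The Proof of Theorem 3.4 (Arbitrary Priors)

Put $\eta=A(E+\delta H'/m)$ and $\mu=\eta(\eta+\delta)$, where $A$ is a large constant. Until the final bound, constants do not depend on $A$.

**Step 1: One Measurement.** Let $z$ be uniform modulo $\delta$ and independent of a noise variable $\epsilon$. For fixed $u\in\mathbb R$, define

$$D(u)=\mathcal B(z+\epsilon,z+u)-\mathcal B(z+\epsilon,z),\qquad u_*=\min\{|u|,\eta\},\qquad Y=1+|\epsilon|/\eta.$$

If $|u|\le\eta$, let $D^\flat=D(u)$. Otherwise let

$$D^\flat=\mathcal B(z+\epsilon,z+\eta\operatorname{sign}u)\,\mathbf 1\{|\epsilon|\le\eta\}-\mathcal B(z+\epsilon,z).$$

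Convexity and nonnegativity of $\mathcal B$ give $D(u)\ge D^\flat$.

We have $\mathbb E_z\mathcal B(z+\epsilon,z+u)=(u-\epsilon)^2/2$. So $\mathbb ED^\flat$ equals $u^2/2$ in the first case, and is at least $\eta^2/2-2\mathbb E\epsilon^2$ in the second. In both cases, $\mathbb ED^\flat\ge u_*^2/4$.

The integral in (3.5) also gives

$$|D^\flat|\le u_*(\eta+\delta)Y^2\,\mathbf 1\{\operatorname{dist}(z,\delta\mathbb Z)\le\eta Y\}.$$

Given $\epsilon$, the indicator has mean at most $3Y\eta/(\eta+\delta)$. Since $\mathbb E[Y^5e^{Y^2}]\le C$, we get $\mathbb E\big[(D^\flat)^2e^{|D^\flat|/\mu}\big]\lesssim u_*^2\mu$. Using $e^{-y}\le1-y+y^2e^{|y|}$, we conclude that for a small constant $c_0$,

$$\mathbb Ee^{-c_0D(u)/\mu}\le1-\frac{c_0u_*^2}{8\mu}.\tag{C.5}$$

**Step 2: Uniform Bound Over Nets.** Fix $(x_0,v_0)$ and $(x_1,v_1)$ in the product of minimal $\rho$-nets. Put

$$z=\Phi x_0+\sqrt m\,v_0+\tau,\qquad u=\Phi(x_1-x_0)+\sqrt m\,(v_1-v_0),\qquad\zeta=C\delta m^{-3/2}.$$

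Call $i$ *bad* if $\operatorname{dist}(z_i+\epsilon_i,\delta\mathbb Z)\le\zeta$. Given $(\Phi,\epsilon)$, this has probability $O(1/m)$. Set $\tilde D_i=-\mu Y_i^2$ for bad $i$, and $\tilde D_i=D_i(u_i)$ otherwise.

Write $T=\min\{\|x_1-x_0\|_2^2,\eta^2\}$. We have $\mathbb Eu_i^2\ge\|x_1-x_0\|_2^2$ and $\mathbb Eu_i^4\lesssim(\mathbb Eu_i^2)^2$. The Paley–Zygmund inequality gives $\mathbb E\min\{u_i^2,\eta^2\}\gtrsim T$. Applying (C.5) conditionally on $\Phi_i$, we obtain

$$\mathbb Ee^{-c_0\tilde D_i/\mu}\le1-cT/\mu+C/m.$$

There are at most $e^{2H'}$ pairs of net points. By Markov's inequality, with probability at least $1-e^{-H'}$, all of them satisfy

$$\sum_i\tilde D_i\ge cmT-C\mu H'.\tag{C.6}$$

**Step 3: Extension to the Whole Sets.** By (A.2), we may assume $\|\Phi\|_{\rm op}\lesssim\sqrt{m+n}$ and $\|\epsilon\|_2\lesssim E\sqrt m$. Choose $(x_0,v_0)$ nearest to the truth and $(x_1,v_1)$ nearest to the estimate. Put

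$$z^\star=\Phi x^\star+\sqrt m\,v^\star+\tau,\qquad\hat z=\Phi\hat x+\sqrt m\,\hat v+\tau.$$

Then $\|z^\star-z\|_2\le\zeta$ and $\|\hat z-z-u\|_2\le\zeta$.

The actual excess losses $\mathcal B(\dot y_i,\hat z_i)-\mathcal B(\dot y_i,z_i^\star)$ have nonpositive sum. By (3.5), this implies

$$\|\hat z-\dot y\|_2^2\le\|z^\star-\dot y\|_2^2+m\delta^2/4\lesssim m(E+\delta)^2.$$

For bad $i$, the actual excess loss is at least $-|\epsilon_i|(\delta+|\epsilon_i|)\ge\tilde D_i$.

For every other $i$, we have $\mathcal Q_\delta(z_i+\epsilon_i)=\dot y_i$. Also, $|\partial_b\mathcal B(\dot y_i,b)|\le|b-\dot y_i|+\delta/2$. By Cauchy–Schwarz, replacing these excess losses by $\tilde D_i$ changes their sum by $O\big(\zeta\sqrt m\,(E+\delta)\big)=O(\mu)$.

Now (C.6) gives

$$T\le C\mu H'/m\le C\eta^2\big(H'/m+1/A\big)<\eta^2.$$

Hence $T=\|x_1-x_0\|_2^2$, and

$$\|\Delta_x\|_2\le2\rho+C\sqrt{\frac{\mu H'}m}\lesssim\sqrt{\frac{E(E+\delta)H'}m}+\frac{\delta H'}m.\qquad∎$$
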